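# Exact channel yields and sharp limits for light nuclei coalescence, with application to Au-Au collisions at $\sqrt{s_{NN}}=3$ GeV

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much nucleon+nucleus and nucleus+nucleus coalescence can add to nucleon coalescence. We derive an exact product rule for every coalescence step, without coordinate-momentum factorization or a $\delta$-function kernel, and solve it in closed form for Gaussian sources with arbitrary linear flow. We prove an upper limit, with the best possible constant, on the yield from all channels together when the dynamics does not compress phase space. This limit holds for any source of independent nucleons and any wave function. We also prove that nucleon coalescence from a log-concave source keeps the equal-velocity ratio $({}^4\mathrm{He}\cdot d)/(t\cdot{}^3\mathrm{He})$ below $3/4$, up to an explicit size factor. At 3 GeV the measured yield ratio averages 1.25 in 0–40% collisions. The exact channel sum gives 1.15–1.18, compared with about 0.90 in the earlier calculation, but our upper limit shows that this sum requires dissipative or repeated capture.

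## I. INTRODUCTION

Light nuclei probe the phase-space distribution of nucleons at the end of a heavy ion collision. In Au-Au collisions at $\sqrt{s_{NN}}=3$ GeV they are abundant, and the STAR collaboration has measured $d$, $t$, $^3$He and $^4$He over a wide range of centrality and rapidity [1]. Thermal, kinetic and coalescence descriptions are compared in Ref. [2]. In the coalescence description, a yield is the overlap of the density matrix of the source with the bound state [3,4].

Wang, Lü, Li, Song and Shao [5] added channels in which a nucleus captures nucleons or another nucleus. They attributed about 40% of $t$ and $^3$He and about 80% of $^4$He at 3 GeV to these channels, while $^4$He remained 20–30% below the data. Their formulas assume factorized coordinate and momentum distributions, a $\delta$-function momentum kernel, and prescribed Gaussian widths for all bodies. Ref. [6] extended these formulas to $N$ bodies under the same assumptions. Han et al. [7] recently added $t+p$ and $^3\mathrm{He}+n$ channels in a transport calculation with realistic wave functions. Earlier, Zhao et al. [8] found numerically that adding $d+p$ roughly doubles the $^3$He yield.

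More is known for nucleon coalescence alone. Approximate analytic formulas are given in Refs. [4,9,10]. Wu et al. [11] obtained the exact integrated yield for a general Gaussian source and a cumulant expansion around it. These works leave two questions open. How large can the contribution of the other channels be? Can it be distinguished from a change in the shape of the source?

In this article we address both questions with three results.

1. Eqs. (4) and (6) give every channel exactly. The distributions of the intermediate nuclei are derived rather than assumed.
2. Eqs. (10), (11) and (14) limit the sum of all channels.
3. Eq. (19) is a test of nucleon coalescence that holds for all log-concave source profiles.

Sec. II contains the derivations. Sec. III applies them at 3 GeV, and Sec. IV is a summary.

## II. THE COALESCENCE MODEL

We set $\hbar=c=1$ and treat coalescence as instantaneous and nonrelativistic. Subscripts $h$ and $\alpha$ denote $^3$He and $^4$He. For a body with mass $a$ in units of the nucleon mass, $z=(\mathbf x,\mathbf p)$ denotes its position and its momentum *per nucleon*. We write $dz=d^3x\,d^3p/(2\pi)^3$.

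Each species is unpolarized. Its center-of-mass motion is described, per spin state, by a density matrix $\gamma\ge0$ with Wigner function $W$. Its yield is

$$N=(2J+1)Y,\qquad Y=\mathrm{Tr}\,\gamma=a^3\int dz\,W(z).$$

When $k$ independent bodies coalesce into a nucleus $c$ with mass $A=\sum_ia_i$ and normalized internal wave function $\phi$,

$$\gamma_c=\langle\phi|\gamma_1\otimes\cdots\otimes\gamma_k|\phi\rangle .\tag{1}$$

The matrix element is taken in the relative coordinates only. In Wigner form, Eq. (1) is the starting formula of Ref. [5] for independent bodies, including the spin factor $(2J_c+1)/\prod_i(2J_i+1)$. We call the channel in which all bodies are nucleons *direct*.

### A. Formalism of arbitrary bodies coalescing into light nuclei

All kernels in Ref. [5] come from oscillator wave functions

$$\phi_b\propto\exp\Big[-\frac1{2b^2}\sum_ia_i|\mathbf x_i-\mathbf X|^2\Big],\tag{2}$$

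where $\mathbf X$ is the center of mass and the width $b$ depends on the step.

Let $|z;a\rangle$ be the normalized wave packet proportional to $\exp[-a|\mathbf x'-\mathbf x|^2/2b^2+ia\,\mathbf p\cdot\mathbf x']$. The corresponding Husimi function is

$$Q^b(z)=\langle z;a|\gamma|z;a\rangle=(W*G_{S_b/a})(z),\qquad S_b=\mathrm{diag}\Big(\frac{b^2}2\mathbb 1_3,\ \frac1{2b^2}\mathbb 1_3\Big).\tag{3}$$

Here $G_S$ is the normalized Gaussian with covariance $S$. We have the identities

$$\sum_ia_i|\mathbf x_i-\mathbf x|^2=A|\mathbf X-\mathbf x|^2+\sum_ia_i|\mathbf x_i-\mathbf X|^2,\qquad\sum_ia_i\mathbf x_i=A\mathbf X .$$

They imply $\bigotimes_i|z;a_i\rangle=|z;A\rangle\otimes|\phi_b\rangle$. This factorization is familiar from work on Husimi moments [12], and Gaussian packets were used for two-body coalescence in Ref. [13]. Taking the expectation value of Eq. (1) in $|z;A\rangle$, we obtain

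$$\boxed{Q_c^b(z)=\prod_{i=1}^kQ_i^b(z).}\tag{4}$$

Eq. (4) holds for any masses and any $\gamma_i$. It determines $W_c$ completely, since Gaussian convolution is injective, and so it can be iterated.

We call a sequence of steps leading from nucleons to $c$ a *history*. If all steps have the same $b$, every history gives $Q_c=Q_p^ZQ_n^{A-Z}$, where $Z$ is the charge. All histories then have identical yields, spectra and flow, whatever the source.

The scheme of Ref. [5] has two histories each for $t$ and $^3$He. It has seven for $^4$He, because the $p+t$ and $n+h$ channels contain two each. We call the sum over these histories, without depletion, the *channel sum*. For a common width its proportions are

$$nnp:nd=1:1,\qquad ppnn:pnd:pt:nh:dd=1:1:2:2:1 .\tag{5}$$

The first relation accounts for the factor of two found in Ref. [8].

We now allow different widths and take a Gaussian nucleon source, $W_{p,n}=(2\pi)^3Y_{p,n}G_\Sigma$. The $6\times6$ covariance $\Sigma$ may contain any anisotropy and any coordinate-momentum correlation. Suppose that each body entering a step is Gaussian with covariance $\Sigma/a_i$. Eq. (3) gives

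$$Q_i^b=\frac{Y_i}{D_b}\exp\Big[-\frac{a_i}2z^T(\Sigma+S_b)^{-1}z\Big],\qquad D_b=\sqrt{\det(\Sigma+S_b)} .$$

The product of these functions has the same form with $a_i$ replaced by $A$. The nucleus is therefore Gaussian with covariance $\Sigma/A$, and $Y_c=D_b^{1-k}\prod_iY_i$. By induction, a history whose step $v$ joins $k_v$ bodies with width $b_v$ gives

$$\boxed{\frac{dN_c}{d^3x\,d^3p}=(2J_c+1)\,Y_p^ZY_n^{A-Z}\,G_{\Sigma/A}(z)\prod_vD_{b_v}^{\,1-k_v}.}\tag{6}$$

For one step, the integral of Eq. (6) is the formula of Ref. [11]. In general the history affects only the normalization. This explains why the channels in Ref. [5] have very different yields but nearly equal $\langle p_T\rangle$.

### B. Upper limit on the sum of all channels

Adding channels assumes that the bodies left after one step are again independent. Labeling the nucleons, as in Ref. [6], ensures that none is used twice. The independence assumption, however, refills the internal state that the previous step emptied. We now drop this assumption and follow the state of the $A$ nucleons through all steps.

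The initial nucleons are independent fermions with arbitrary $\gamma_p$ and $\gamma_n$. The density matrix of groups of $Z$ protons and $A-Z$ neutrons, normalized to the number of groups, is then the restriction of $\gamma_p^{\otimes Z}\otimes\gamma_n^{\otimes(A-Z)}\otimes\mathbb 1_{\rm spin}$ to antisymmetric states. The antisymmetrizer commutes with this product. Tracing out the center of mass therefore leaves an internal density matrix $\Gamma$ with

$$\Gamma\le\Lambda\,\mathbb 1,\qquad\Lambda=\big\|\mathrm{Tr}_{\rm cm}\,\gamma_p^{\otimes Z}\otimes\gamma_n^{\otimes(A-Z)}\big\|,\tag{7}$$

where $\|\cdot\|$ is the largest eigenvalue.

As usual in coalescence, we treat each group separately. A *round* consists of two operations.

1. The internal state changes as $\Gamma\to\sum_lM_l\Gamma M_l^\dagger$, with $\sum_lM_lM_l^\dagger\le\mathbb 1$.
2. The state is tested with the projector $\Pi$ on the nucleus, which has rank $2J_c+1$. The nuclei found are set aside and never destroyed. The remainder $(1-\Pi)\Gamma(1-\Pi)$ enters the next round.

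The condition in the first operation says that phase space is not compressed. It allows any unitary evolution, random external kicks, projective tests for any subclusters with the outcomes summed, losses, and any composition of these. It excludes dissipative capture, in which other particles cool the relative motion.

Both operations preserve the inequality $\Gamma\le\Lambda\mathbb 1$. Each round thus yields at most $\Lambda\,\mathrm{Tr}\,\Pi$, and $r$ rounds yield

$$N_c^{\rm tot}\le r(2J_c+1)\Lambda .\tag{8}$$

To bound $\Lambda$, take any normalized internal wave function $\phi$ and put $P=\mathbb 1_{\rm cm}\otimes|\phi\rangle\langle\phi|$. The coordinates $\mathbf X$ and $\mathbf y_j=\mathbf x_j-\mathbf x_1$ have unit Jacobian, and in them $P$ has the kernel $\delta(\mathbf X-\mathbf X')\phi(\mathbf y)\phi^*(\mathbf y')$. Setting $\mathbf x_j'=\mathbf x_j$ for $j\ge2$ turns the $\delta$ function into $A^3\delta(\mathbf x_1-\mathbf x_1')$. Integrating over these $\mathbf x_j$ gives

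$$\mathrm{Tr}_{2\ldots A}P=A^3\,\mathbb 1 .\tag{9}$$

The same holds for any other choice of the remaining nucleon.

Let $|e_{ij}\rangle$ be a complete eigenbasis of $\gamma_i$, with eigenvalues $\epsilon_{ij}$. Let $q(j_1,\ldots,j_A)\ge0$ be the expectation value of $P$ in $\bigotimes_i|e_{ij_i}\rangle$. By Eq. (9), summing $q$ over all indices but one gives $A^3$. Hölder's inequality with weights $q$ then gives

$$\mathrm{Tr}\Big[P\bigotimes_i\gamma_i\Big]=\sum q\prod_i\epsilon_{ij_i}\le\prod_i\Big(\sum q\,\epsilon_{ij_i}^A\Big)^{1/A}=A^3\prod_i(\mathrm{Tr}\,\gamma_i^A)^{1/A}.$$

The supremum of the left side over $\phi$ is $\Lambda$. We therefore obtain

$$\boxed{N_c^{\rm tot}\le r(2J_c+1)A^3\,(\mathrm{Tr}\,\gamma_p^A)^{Z/A}(\mathrm{Tr}\,\gamma_n^A)^{1-Z/A}.}\tag{10}$$

The limit grows with the number of rounds. It does not depend on the number of channels or on any wave function.

*Gaussian sources.* Write $\gamma_{p,n}=Y_{p,n}\rho$, and let $\nu_1,\nu_2,\nu_3\ge1/2$ be the symplectic eigenvalues of $\Sigma$. The state $\rho$ is unitarily equivalent to three thermal oscillators with mean occupations $\nu_j-1/2$, so $\|\rho\|=\prod_j(\nu_j+1/2)^{-1}$. An orthogonal Jacobi transformation leaves $\rho^{\otimes A}$ unchanged. Hence $\Lambda=Y_p^ZY_n^{A-Z}\|\rho\|^{A-1}$, and Eqs. (6) and (8) give

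$$\frac{N_c^{\rm tot}}{N_c^{\rm dir}}\le r\eta_c,\qquad\eta_c=\Big[\frac{D_b}{\prod_j(\nu_j+1/2)}\Big]^{A-1}.\tag{11}$$

Here $b$ is the width of the direct channel. For $r=1$, equality is reached by a unitary that maps the leading eigenvector to $\phi_b$.

This case also shows that the constant $A^3$ in Eq. (10) is optimal. For $\Sigma=(2n+1)S_b$ we have $D_b=(n+1)^3$ and $\mathrm{Tr}\rho^A=[(n+1)^A-n^A]^{-3}$. The direct yield divided by the $r=1$ limit is

$$\Big[\frac{(n+1)^A-n^A}{A(n+1)^{A-1}}\Big]^3,$$

which tends to 1 as $n\to\infty$.

*General smooth sources.* A comparison with the direct yield is possible for any shape. Let $\gamma_n\propto\gamma_p=\int d\mu(z)\rho_z$, where $\mu$ is any finite positive measure. Here $\rho_z$ is the Gaussian state centered at $z$, with variances $L^2\ge b^2/2$ and $K^2\ge1/(2b^2)$ in each coordinate and momentum direction. We take $A\le4$.

Both $Y_c^{\rm dir}$ and $A^3\mathrm{Tr}\gamma_p^A$ are integrals over $\prod_id\mu(z_i)$ of kernels that factorize in the three directions. For one direction, define

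$$E(U,V)=\exp\Big[-\sum_i\frac{(x_i-\bar x)^2}{2U}-\sum_i\frac{(p_i-\bar p)^2}{2V}\Big],$$

where bars denote means over the $A$ centers. Integrating Eq. (4) gives the direct kernel

$$(UV)^{-(A-1)/2}E(U,V),\qquad U=L^2+\frac{b^2}2,\quad V=K^2+\frac1{2b^2}.\tag{12}$$

The other kernel is $A\,\mathrm{Tr}(\rho_{z_1}\cdots\rho_{z_A})$. The trace is the expectation value of a cyclic permutation in $\bigotimes_i\rho_{z_i}$. Each $\rho_{z_i}$ is a displaced thermal state with occupation $\nu-1/2$, where $\nu=LK$.

A discrete Fourier transformation of the $A$ oscillators preserves this product form and turns the permutation into $\prod_{k=1}^{A-1}e^{i\theta_k\hat n_k}$, with $\theta_k=2\pi k/A$. For a thermal mode with displacement $\beta$, the standard number generating function is

$$\langle e^{i\theta\hat n}\rangle=\frac{\exp(-|\beta|^2/\omega)}{(1-e^{i\theta})\,\omega},\qquad\omega=\nu+\frac i2\cot\frac\theta2 .$$

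We have $\prod_k|1-e^{i\theta_k}|=A$ and $|\omega|\ge\nu$. For $A\le4$ we also have $\cot^2(\theta_k/2)\le1$, so $\mathrm{Re}\,\omega^{-1}\ge\nu/(\nu^2+1/4)$. Parseval's identity gives $\exp(-\sum_{k\ge1}|\beta_k|^2/\nu)=E(L^2,K^2)$. Together these yield

$$A\,|\mathrm{Tr}(\rho_{z_1}\cdots\rho_{z_A})|\le(LK)^{1-A}\,E\Big(L^2+\frac1{4K^2},\,K^2+\frac1{4L^2}\Big).\tag{13}$$

By the conditions on $L$ and $K$, the two variances here are at most $U$ and $V$. Comparing Eqs. (12) and (13) pointwise and using Eq. (10), we obtain

$$\boxed{\frac{N_c^{\rm tot}}{N_c^{\rm dir}}\le r\Big[\Big(1+\frac{b^2}{2L^2}\Big)\Big(1+\frac1{2b^2K^2}\Big)\Big]^{3(A-1)/2}.}\tag{14}$$

The right side is independent of $\mu$, so Eq. (14) also holds after averaging over fluctuating events. In one round, all additional channels together can supply only a finite-size correction.

### C. Upper limit on the double ratio in nucleon coalescence

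We now compare the four nuclei at one velocity, in their common rest frame. In this subsection only, we use the $\delta$-function momentum kernel of Ref. [5], which amounts to dropping the momentum block of $S_b$. Coordinate-momentum correlations are kept.

Let $w(\mathbf x)$ be the proton Wigner function at this velocity, and let the neutron function be $\zeta w$. Both $w$ and $\zeta$ may depend on the velocity in any way. We assume

$$w=w_0*g_{L^2},\qquad w_0\ \text{integrable and log-concave},\tag{15}$$

where $g_\tau$ is the normalized three-dimensional Gaussian with variance $\tau$ per direction. Log-concave means that $\ln w_0$ is concave. The length $L\ge0$ measures the smoothness of the source.

Admissible $w_0$ include Gaussians, Woods-Saxon profiles and uniform convex regions. Each may be multiplied by a relativistic Boltzmann factor $\exp[-(p^0\sqrt{1+\mathbf u^2}-\mathbf p\cdot\mathbf u)/T]$ with a linear flow field $\mathbf u(\mathbf x)$.

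Put $\tau_c=L^2+b_c^2/2$, with $b_c$ the direct-channel width. By Eq. (4), the direct spectra $n_c=dN_c/d^3p$ are

$$n_c=\frac{(2J_c+1)\zeta^{A-Z}}{(2\pi)^3}I_A(\tau_c),\qquad I_A(\tau)=A^3\int d^3x\,(w_0*g_\tau)^A .\tag{16}$$

We use Prékopa's theorem [14]: integrating a log-concave function over some of its variables gives a log-concave function of the others. For fixed $\tau$, the log-concavity of $I_A$ in $A$ is a result of Fradelizi, Madiman and Wang [15]. We extend their argument so that the width can vary with $A$.

The function $|\mathbf x-\mathbf x'|^2/\tau$ is jointly convex for $\tau>0$. Hence

$$H(\mathbf x,\tau)=\int d^3x'\,w_0(\mathbf x')\,e^{-|\mathbf x-\mathbf x'|^2/2\tau}$$

is log-concave in $(\mathbf x,\tau)$. The perspective of a concave function is concave, so $A\ln H(\boldsymbol\xi/A,s/A)$ is concave in $(A,\boldsymbol\xi,s)$ for $A,s>0$. A second use of Prékopa's theorem shows that

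$$\mathcal J(A,s)=\int d^3\xi\,H(\boldsymbol\xi/A,s/A)^A$$

is log-concave in $(A,s)$. Substituting $\boldsymbol\xi=A\mathbf x$ gives $\mathcal J(A,A\tau)=(2\pi\tau)^{3A/2}I_A(\tau)$.

The midpoint of $(4,4\tau_\alpha)$ and $(2,2\tau_d)$ is $(3,3\bar\tau)$, with $\bar\tau=(2\tau_\alpha+\tau_d)/3$. Therefore

$$I_4(\tau_\alpha)I_2(\tau_d)\le\frac{\bar\tau^9}{\tau_\alpha^6\tau_d^3}\,I_3(\bar\tau)^2 .\tag{17}$$

It remains to replace $\bar\tau$ by $\tau_t$ and $\tau_h$. Smoothing does not increase the $L^3$ norm, so $I_3(\tau)$ is nonincreasing. On the other hand,

$$\tau^3I_3(\tau)\propto\int\prod_{i=1}^3d^3x_i\,w_0(\mathbf x_i)\,\exp\Big[-\sum_i\frac{|\mathbf x_i-\bar{\mathbf x}|^2}{2\tau}\Big]$$

is nondecreasing. Thus

$$I_3(\bar\tau)\le\max(1,\tau_c/\bar\tau)^3\,I_3(\tau_c),\qquad c=t,h.\tag{18}$$

In the double ratio the powers of $\zeta$ cancel and the spin factors give $3/4$. Combining Eqs. (16)–(18), we obtain

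$$\boxed{\frac{n_\alpha n_d}{n_tn_h}\le\frac34F,\qquad F=\frac{\bar\tau^9}{\tau_\alpha^6\tau_d^3}\prod_{c=t,h}\max\Big(1,\frac{\tau_c}{\bar\tau}\Big)^3.}\tag{19}$$

The factor $F$ equals 1 for equal widths and tends to 1 for large $L$. The constant $3/4$ cannot be lowered. For $w_0=e^{-|\mathbf x|/R}$ and $R\to\infty$, every $I_A$ is asymptotic to $8\pi R^3$, so the ratio tends to $3/4$.

For equal widths, the Cauchy-Schwarz inequality also gives $I_4I_2\ge(8/9)^3I_3^2$. By Eq. (5), the channel sum multiplies the ratio by $7/4$. The allowed ranges are then

$$\frac{n_\alpha n_d}{n_tn_h}\in\Big[\frac{128}{243},\frac34\Big]\ \ \text{(direct)},\qquad\frac{n_\alpha n_d}{n_tn_h}\in\Big[\frac{224}{243},\frac{21}{16}\Big]\ \ \text{(channel sum)}.\tag{20}$$

These ranges do not overlap. For equal widths, no change of log-concave profile can imitate the additional channels.

At equal velocity, $n_c$ is proportional to $dN_c/(dy\,d^2p_\perp)$, where $\mathbf p_\perp=\mathbf p_T/A$. The constant is the same for all species. We take the square root of Eq. (19), integrate over a rapidity bin with a common $L$, and apply the Cauchy-Schwarz inequality to $\int\sqrt{n_tn_h}$. This gives

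$$\mathcal O\equiv\frac{N_\alpha N_d}{N_tN_h}\le\frac{3F}{4\mathcal B^2},\qquad\mathcal B=\int\sqrt{\hat n_\alpha\hat n_d},\tag{21}$$

where $N_c$ is the yield in the bin and $\hat n_c$ is the spectrum normalized to one. The overlap $\mathcal B$ is measurable.

## III. RESULTS AND DISCUSSIONS

We use the preliminary STAR values tabulated in Ref. [5], so that both calculations face the same data. All numbers below follow by direct substitution in the formulas of Sec. II, and no parameter is refitted. Applying the nonrelativistic Eqs. (6) and (11) to rapidity densities at 3 GeV is an approximation.

### A. Proportions of the coalescence sources

We take $\Sigma=\mathrm{diag}(R_f^2\mathbb 1_3,\sigma_p^2\mathbb 1_3)$, with $R_f$ from Ref. [5]. Eq. (6) fixes $\sigma_p=\langle p_T\rangle_d/\sqrt\pi$. In the 0–10% class at $-0.1<y<0$, this gives $R_f=3.30$ fm and $\sigma_p=3.0$ fm$^{-1}$.

The widths are those of Ref. [5], rewritten in the form of Eq. (2) with integer masses. The radii $R_c$ of $d$, $t$, $^3$He and $^4$He are 2.1421, 1.7591, 1.9661 and 1.6755 fm [16].

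**Table I.** Channel yields from Eq. (6) for 0–10% centrality and $-0.1<y<0$.

| Last step | $b^2/R_c^2$ | $D_b^{2/3}$ | Yield / direct yield | Share | Share in Ref. [5] |
|---|---|---|---|---|---|
| $pn\to d$ | 4/3 | 126.68 | 1 | 100% | 100% |
| $nnp\to t$ | 1 | 113.94 | 1 | 56% | 59% |
| $nd\to t$ | 8/5 | 121.64 | 0.77 | 44% | 41% |
| $ppn\to h$ | 1 | 117.06 | 1 | 56% | 59% |
| $pd\to h$ | 8/5 | 126.97 | 0.79 | 44% | 41% |
| $ppnn\to\alpha$ | 8/9 | 111.67 | 1 | 19% | 21% |
| $pnd\to\alpha$ | 8/7 | 114.39 | 0.77 | 15% | 13% |
| $pt\to\alpha$ | 8/5 | 119.68 | 1.50 | 29% | 28% |
| $nh\to\alpha$ | 8/5 | 119.68 | 1.40 | 27% | 26% |
| $dd\to\alpha$ | 8/3 | 132.67 | 0.53 | 10% | 12% |

The closed form reproduces the proportions of Ref. [5] to about three percentage points. These proportions are essentially the history counts of Eq. (5), modified by size effects. They therefore carry little information about the collision.

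### B. Room for the additional channels

For the same source, $\nu_j=9.9$, and Eq. (11) gives

$$\eta_t=1.17,\qquad\eta_h=1.27,\qquad\eta_\alpha=1.15 .$$

In one round, all other channels together can raise the direct yields by at most 17%, 27% and 15%. The channel sums in Table I are 1.77, 1.79 and 5.20 times the direct yields. Two rounds are compatible with the first two values. The $^4$He sum requires at least five rounds, although its longest history has only three steps.

Strong flow does not remove this conflict. Keep $\nu_j$ and $\sigma_p$ fixed, and introduce isotropic flow with a local temperature of 60 MeV. The coordinate variance is then $\sigma_x^2=\nu^2/(mT)=67.6$ fm$^2$, and

$$D_b^{2/3}=\nu^2+\frac14+\frac{\sigma_x^2}{2b^2}+\frac{\sigma_p^2b^2}2 .$$

This gives $\eta_\alpha=1.79$ and a channel sum of 6.1, which still requires four rounds. For these sources, the $^4$He sum implicitly describes dissipative capture, or repeated capture with the formed nuclei protected from breakup.

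The need for extra channels at $A=3$ is also weaker than it first appeared. Refs. [5,6] give the Jacobi vectors the width coefficients $C_k=2,\ 8/3,\ 3$. For nucleons these vectors come from an orthogonal transformation, so independent emission from one Gaussian requires $C_k=2$ for all $k$.

Making this replacement, and neglecting Lorentz contraction in the correction, multiplies the direct yields of Ref. [5] in our reference bin by 1.47, 1.45 and 2.58. The direct $dN/dy$ of $t$, $^3$He and $^4$He become 1.76, 1.20 and 0.083. The data are $1.97\pm0.22$, $1.36\pm0.15$ and $0.216\pm0.023$. Only $^4$He then shows a clear excess.

### C. Double ratio of light nuclei

The ratio $\mathcal O$ isolates this excess, since the nucleon yields cancel in it. It is the ratio used in the hydrogen-helium isotope thermometer [17], and STAR has compared it with models [1].

We integrate Eq. (6) over position and transverse momentum and use $p_z$ per nucleon as the rapidity variable. The dependence on $p_z$ cancels because $4+2=3+3$. We find

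$$\mathcal O^{\rm dir}=\frac1{\sqrt2}\frac{D_{nnp}^2D_{ppn}^2}{D_{ppnn}^3D_{pn}},\qquad\mathcal O^{\rm sum}=\frac{s_\alpha}{s_ts_h}\,\mathcal O^{\rm dir},\tag{22}$$

where $s_c$ is the channel sum divided by the direct yield. For equal widths these are $1/\sqrt2=0.71$ and $7\sqrt2/8=1.24$, for every $\Sigma$.

Table II uses the actual widths. The parameters are those of the first rapidity bin of each class: $R_f=3.30$, 2.93, 2.51, 1.42 fm and $\sigma_p=3.00$, 2.85, 2.60, 2.23 fm$^{-1}$.

**Table II.** The double ratio $\mathcal O$. Data errors are the four systematic errors added in quadrature.

| | 0–10% | 10–20% | 20–40% | 40–80% |
|---|---|---|---|---|
| Data, $-0.1<y<0$ | 1.31(27) | 1.10(31) | 1.26(26) | 0.86(32) |
| Data, $-0.2<y<-0.1$ | 1.31(25) | 1.13(31) | 1.25(27) | 0.92(28) |
| Data, $-0.3<y<-0.2$ | 1.34(23) | 1.21(21) | 1.36(30) | 1.12(22) |
| Data, $-0.4<y<-0.3$ | 1.24(18) | 1.28(18) | 1.30(24) | 1.30(19) |
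| Data, $-0.5<y<-0.4$ | 1.11(14) | 1.23(17) | 1.33(21) | 1.23(28) |
| Ref. [5], all channels, first bin | 0.90 | 0.90 | 0.91 | 0.96 |
| Eq. (22), direct | 0.72 | 0.72 | 0.73 | 0.82 |
| Eq. (22), channel sum | 1.18 | 1.17 | 1.15 | 1.12 |
| Limit (21), $L=2$ fm | 0.94 | 0.94 | 0.97 | – |

The exact channel sum agrees with all twenty values to about one standard deviation or better. It removes the $^4$He deficit of Ref. [5] in this ratio, with the same channels at all centralities. It is not a fit of the absolute yields: the direct channel already nearly accounts for $t$ and $^3$He, so the Gaussian channel sum overshoots them.

The last row tests nucleon coalescence without assuming a Gaussian source. Eq. (19) gives $F=1.05$, 1.14, 1.27 and 1.57 for $L=3$, 2, 1.5 and 1 fm. We use $L=2$ fm, which is below every $R_f$ of Ref. [5] in the 0–40% range. This choice is not appropriate for peripheral collisions.

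We estimate $\mathcal B$ from Gaussian $p_T$ shapes, for which

$$\mathcal B=\frac{2\chi}{1+\chi^2},\qquad\chi=\frac{\langle p_T\rangle_\alpha}{2\langle p_T\rangle_d}.$$

The smallest measured $\chi$ in the three classes are 0.740, 0.731 and 0.704. They give $\mathcal B^2=0.91$, 0.91 and 0.89.

All fifteen values in the 0–40% range lie above the limit, by 0.5 to 1.9 standard deviations each. Their mean is 1.25. We quote no combined significance, because the correlations among the systematic errors are not available to us. A measurement of Eq. (19) at fixed $p_T/A$ would remove both the estimate of $\mathcal B$ and the extrapolation to low $p_T$.

If the excess is confirmed, no choice of radius, flow or profile within Eq. (15) with $L\ge2$ fm can bring Eq. (16) into agreement with the data. Candidate explanations include density fluctuations or lumps [18], feed-down, and dissipative formation of the kind treated in kinetic approaches [19].

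## IV. SUMMARY

We derived an exact product rule for coalescence with oscillator wave functions. For a common width it makes all histories of a nucleus identical, for any source. For Gaussian sources it gives every history in closed form, with arbitrary widths and linear flow. The channel proportions reported at 3 GeV follow mainly from counting histories.

We proved an upper limit on the yield from all channels under dynamics that does not compress phase space. It holds for any source of independent nucleons and any wave function, and its constant is optimal. For smooth sources, nucleon coalescence already reaches the one-round limit up to an explicit finite-size factor. With the $\delta$-function momentum kernel, we also proved that nucleon coalescence from any log-concave source obeys $n_\alpha n_d/(n_tn_h)\le3F/4$.

At 3 GeV we found that:

1. The $t$ and $^3$He yields in the reference bin are close to those of nucleon coalescence from an independent Gaussian source.
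2. The measured double ratio in 0–40% collisions lies above the limit for smooth log-concave sources.
3. The exact channel sum reproduces this ratio, but its $^4$He yield requires dissipative or repeated capture.

A dynamical description of all four absolute yields remains open.

## References

[1] STAR Collaboration, Phys. Rev. C **110**, 054911 (2024).

[2] J. Aichelin et al., arXiv:2611.02958.

[3] H. Sato and K. Yazaki, Phys. Lett. B **98**, 153 (1981).

[4] R. Scheibl and U. Heinz, Phys. Rev. C **59**, 1585 (1999).

[5] R.-Q. Wang, J.-P. Lü, Y.-H. Li, J. Song and F.-L. Shao, arXiv:2210.10271. We quote the version based on preliminary STAR data.

[6] R.-Q. Wang, J. Song, M.-Y. Wu, H.-T. Xue and F.-L. Shao, arXiv:2504.13640.

[7] J. Han, Y.-H. Leung, J. Zhao, Y. Zhou, N. Herrmann and Y. Wang, arXiv:2606.10441.

[8] W. Zhao, L. Zhu, H. Zheng, C. M. Ko and H. Song, arXiv:1807.02813.

[9] K.-J. Sun and L.-W. Chen, arXiv:1701.01935.

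[10] R.-Q. Wang et al., arXiv:2309.16296.

[11] S. Wu, K. Murase, S. Tang and H. Song, arXiv:2205.14302.

[12] A. Sugita and H. Aiba, Phys. Rev. E **65**, 036205 (2002).

[13] M. Kordell II, R. J. Fries and C. M. Ko, arXiv:2112.12269.

[14] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[15] M. Fradelizi, M. Madiman and L. Wang, "Optimal concentration of information content for log-concave densities," in *High Dimensional Probability VII* (Birkhäuser, 2016).

[16] I. Angeli and K. P. Marinova, At. Data Nucl. Data Tables **99**, 69 (2013).

[17] S. Albergo, S. Costa, E. Costanzo and A. Rubbino, Nuovo Cimento A **89**, 1 (1985).

[18] K.-J. Sun, L.-W. Chen, C. M. Ko and Z. Xu, Phys. Lett. B **774**, 103 (2017).

[19] R. Wang et al., arXiv:2305.02988.
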